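\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mall}{\ensuremath{\mathsf{MALL}^{-}}\xspace}
\newcommand{\smalll}{\ensuremath{\Sigma\mathsf{MALL}^{-}}\xspace}
\newcommand{\parr}{\mathbin{\bindnasrepma}}
\newcommand{\with}{\mathbin{\binampersand}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\net}{\mathcal R}

\title{\textsf{MALL} with sums has canonical polynomial-time proofnets,\\ via empires}
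\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known proofnets for multiplicative-additive linear logic without units (\mall) are either canonical and exponentially large, or tractable and unable to identify all equivalent proofs. Bagnol proved that proof equivalence in \mall is \textsf{Logspace}-complete, but suggested that fully satisfactory proofnets do not exist.

We show that they do exist once proofs can be added. Consider \mall with linear combinations of proofs, allowed at any depth. This extension identifies no new pair of ordinary proofs. We construct proofnets that are in bijection with its equivalence classes of cut-free proofs. Translation, correctness and sequentialization (into proofs with shared subproofs) all take deterministic polynomial time. In particular, proof equivalence with nested sums is in \textsf{P}.

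The reason is that a proof with exponentially many slices still has only linearly many empires of tensor premises. This lets us bring all its slices to a canonical sequential form at once.

Two further results delimit the construction. With the mix rule, equivalence becomes identity testing for multilinear formulas. And it is \textsf{coNP}-hard to recognize the proofnets that come from proofs without sums.
\end{abstract}

\section{Introduction}

\subsection*{Proofnets: canonicity against size}

A notion of proofnet~\cite{Girard87} should represent each proof by an object that forgets the order of independent rules. One asks for three algorithms: a \emph{translation} from proofs to nets, a \emph{correctness criterion} that recognizes the nets among a larger class of structures, and a \emph{sequentialization} from nets back to proofs. The nets are \emph{canonical} if two proofs have the same translation exactly when they are equivalent.

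For multiplicative linear logic without units, canonicity is compatible with polynomial time for all three tasks. With units, proof equivalence is \textsf{Pspace}-complete~\cite{HH}, so this cannot be expected. The additives raise a different problem. Lifting a $\otimes$ rule over a $\with$ rule duplicates a subproof, so equivalent proofs can differ exponentially in size.

The nets of Hughes and van Glabbeek~\cite{HvG,vGH} are canonical, but they list all the slices of a proof, of which there can be exponentially many. Monomial nets~\cite{Girard96} and conflict nets~\cite{Hughes,HuHe} are small, but they are not invariant under the $\otimes/\with$ permutation. Hughes~\cite{Hughes} describes this loss as the apparent price of a polynomial translation. Bagnol~\cite{Bagnol15,Bagnol17} showed that the equivalence problem is not the obstacle, since it lies in \textsf{Logspace}. His representation by decision trees is not canonical, however, and he expected an impossibility result.

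\subsection*{Sums of proofs}

We study the question for \smalll, the calculus obtained by allowing rational linear combinations of proofs of the same sequent. Sums of proofs are present in models based on vector spaces, and in the syntax of differential linear logic~\cite{ER}. They turn the additives into biproducts. Complete invariants for related calculi with biproducts are known~\cite{AD,PZ}, but they expand all sums and are again exponential.

For the translation, sums make the problem harder. It must still handle every \mall proof, and it must now detect cancellations among exponentially many slices, each of which may be built in different orders by different subproofs. For correctness and sequentialization, sums give more freedom.

Our main result (Theorem~\ref{thm:main}) is that \smalll has canonical proofnets for which all three tasks take deterministic polynomial time.

Its scope is as follows. Proofs are cut-free trees, as in~\cite{Bagnol15}. Sequentialization returns a proof in which subproofs may be shared. The criterion recognizes the nets of proofs \emph{with} sums, so it is not a test of provability in \mall. Ordinary proofs do receive canonical nets of polynomial size, but recognizing these among all nets is \textsf{coNP}-hard.

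\subsection*{Reduced diagrams and empires}

An ordered binary decision diagram has a canonical reduced form~\cite{Bryant}. The linear analogue is the minimization of weighted automata on words~\cite{Sch} and on trees~\cite{KMW}. Raz and Shpilka~\cite{RS} used the same linear algebra for identity testing, and our reduction procedure is an instance of this standard method.

The method requires each monomial to be assembled in only one way, which fails for proofs. Canonical ways of sequentializing a single multiplicative net are known, for instance by multi-focusing~\cite{CMS}. We need one that can be imposed on all the slices of a proof simultaneously, at polynomial cost.

For this we use \emph{empires}~\cite{Girard87,BvW}. The empire of a formula is the largest subnet having that formula as a conclusion, and it is classical that rule permutations can turn it into a subproof. We decompose each slice uniquely into one branch and a family of empires. The new point is that the whole recursive decomposition, over all slices, can be described with one proof for each premise of a $\otimes$ rule (Proposition~\ref{prop:system}).

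\subsection*{Outline of the paper}

Section~\ref{sec:equiv} defines proof equivalence with sums and proves the unique decomposition of slices. Section~\ref{sec:nets} applies it to whole proofs, defines the proofnets and proves the main theorem. Section~\ref{sec:limits} treats the mix rule and the recognition of proofs without sums.

\section{Proof equivalence in \smalll}\label{sec:equiv}

\begin{notation}
Formulas are made from atoms $\alpha$ and their duals $\alpha^\star$ with the multiplicatives $\otimes,\parr$ and the additives $\oplus,\with$. We fix a conclusion $\Gamma$, seen as an ordered forest with $n$ vertices numbered in prefix order. A vertex is \emph{above} $B$ if it is a subformula occurrence of $B$, possibly $B$ itself.

Every sequent in a proof of $\Gamma$ is identified with a set of pairwise incomparable vertices, so exchange is implicit. A \emph{link} is a pair of dual leaves.
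\end{notation}

The rules of \mall are
\[
\frac{}{\alpha,\alpha^\star}\qquad
\frac{\Delta,A,B}{\Delta,A\parr B}\qquad
\frac{\Delta,A\quad\Delta',B}{\Delta,\Delta',A\otimes B}\qquad
\frac{\Delta,A}{\Delta,A\oplus B}\qquad
\frac{\Delta,B}{\Delta,A\oplus B}\qquad
\frac{\Delta,A\quad\Delta,B}{\Delta,A\with B}
\]
and \smalll has in addition, for $k\geq0$ and $c_1,\dots,c_k\in\Q$, the \emph{sum rule}
\[
\frac{\Delta\quad\cdots\quad\Delta}{\Delta}\;(c_1,\dots,c_k).
\]
We write its result as $\sum_i c_i\pi_i$, or as $0$ when $k=0$.

\begin{remark}
As an input to an algorithm, a proof is a tree whose nodes carry their rule and their conclusion, with rationals written in binary. A \emph{shared proof} is an acyclic graph of such nodes. It stands for the tree obtained by unfolding it.
\end{remark}

\begin{definition}[equivalence]
The relation $\sim$ is the least congruence on proofs that contains the rule permutations of \mall~\cite{vGH} and the following \emph{linearity laws}. The proofs of a sequent form a vector space, in which the sum rule computes linear combinations. The $\parr$ and $\oplus$ rules are linear, the $\otimes$ rule is bilinear, and the $\with$ rule is linear in the pair of its premises.
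\end{definition}

\subsection{Slice polynomials}

A $\with$ rule with $0$ as one premise will be called a \emph{one-sided} $\with$ rule. These rules and the two $\oplus$ rules are the \emph{unary additive rules}. By linearity, every $\with$ rule is equivalent to the sum of two one-sided ones.

\begin{definition}[slice polynomial]
A proof is \emph{elementary} if it is built from axioms, $\parr$, $\otimes$ and unary additive rules. A \emph{slice} of $\Delta$ is the set of axiom links of an elementary proof of $\Delta$.

Take a commuting variable $x_\omega$ for each link $\omega$, and identify a slice with the product of its variables. The polynomial $\sem\pi$ of a proof is defined by induction. An axiom $\omega$ gives $x_\omega$. The $\parr$ and $\oplus$ rules change nothing, the $\otimes$ rule multiplies, the $\with$ rule adds, and the sum rule takes the indicated linear combination.
\end{definition}

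If $\pi$ has no sum rule, then $\sem\pi$ is the sum of the linkings that Hughes and van Glabbeek associate with $\pi$. Each occurs with coefficient $1$, because the two premises of a $\with$ rule have no slice in common. Their theorem can therefore be stated as follows.

\begin{theorem}[{\cite[Theorem 1]{vGH}}]\label{thm:vgh}
Two \mall proofs of the same sequent are related by rule permutations if and only if they have the same polynomial. This also holds in the presence of the mix rule.
\end{theorem}

\begin{lemma}[slice equivalence]\label{lem:sem}
Two \smalll proofs $\pi,\nu$ of the same sequent satisfy $\pi\sim\nu$ if and only if $\sem\pi=\sem\nu$. In particular, $\sim$ restricts to the usual equivalence on \mall proofs.
\end{lemma}

\begin{proof}
Permutations and linearity laws preserve the polynomial. Conversely, linearity turns every proof into a linear combination of elementary proofs. It therefore suffices to show that two elementary proofs with the same slice are equivalent.

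Replace every $\with$ in their conclusion by $\oplus$. They become \mall proofs, related by permutations according to Theorem~\ref{thm:vgh}. Each of these permutations remains valid when the new $\oplus$ rules are read back as one-sided $\with$ rules. Indeed it is then the corresponding permutation of binary $\with$ rules, combined with the fact that a rule applied to zero gives zero.
\end{proof}

The \emph{graph} of a slice $\lambda$ of $\Delta$ has as vertices those that lie between a member of $\Delta$ and a linked leaf. Its edges are the links of $\lambda$ and the edges of the forest between these vertices. A \emph{switching} deletes, at each $\parr$ vertex, the edge to one of its two children.

An induction on elementary proofs gives the following facts. The vertices of the graph are those introduced by the rules, and they include $\Delta$. A multiplicative vertex has both its children in the graph, and an additive vertex has exactly one. Finally, the graph stays connected under every switching. This last fact is the easy direction of the Danos--Regnier criterion~\cite{DR}, and it is where we use the absence of mix.

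\subsection{Spines}

A \emph{pointed sequent} is a pair $(\Delta,B)$ with $B\in\Delta$. A leaf above $B$ is \emph{leftmost in $B$} if the path from $B$ to it takes the left child at every multiplicative vertex. Every slice of $\Delta$ links exactly one such leaf.

A \emph{step} is a $\parr$ rule, a unary additive rule, or a $\otimes$ rule with one premise designated as its \emph{hypothesis}. The hypothesis is pointed at its active formula. We consider steps without the context of their main premise. The \emph{inputs} of a step are the active formulas of its main premise. Its \emph{outputs} are the formula it introduces and, for a $\otimes$ step, the non-active formulas of its hypothesis. A step is \emph{applicable} to a sequent that contains its inputs, and it replaces them by its outputs.

A \emph{branch} is an axiom followed by a sequence of steps. Write $(\Delta_i,B_i)$ for the hypothesis of its $i$-th $\otimes$ step. The formulas of $\Delta_i\setminus\{B_i\}$ have \emph{color} $i$. The leaves of the axiom and the formulas introduced by the steps have no color.

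\begin{definition}[spine]
A branch is \emph{tight} if there is no step and no color $i$ such that all the inputs of the step have color $i$. It is \emph{sorted} if at each point it performs, among its remaining steps that are applicable, the one that introduces the least vertex.

A \emph{spine} $\sigma$ of $(\Delta,B)$ is a tight sorted branch with conclusion $\Delta$ whose axiom contains a leaf leftmost in $B$. We regard $(\Delta,B)$ as part of the spine. We write $x_\sigma$ for the variable of its axiom and $r(\sigma)$ for its number of hypotheses.
\end{definition}

Any branch can be sorted greedily. The process never blocks: each vertex is an input of at most one step, so the first remaining step in the original order is always applicable. Sorting preserves tightness and the conclusion.

Tightness says that no step can be moved into a hypothesis. We obtain it by moving all the steps that can. Let $\rho$ be a proof and $L$ a list of steps whose hypotheses come with proofs. The \emph{extension} $\ext(\rho,L)$ is obtained by going through $L$ in order, applying each step to the current proof if it is applicable, and skipping it otherwise.

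\begin{lemma}[tightening]\label{lem:tight}
Consider a branch with proofs $\rho_1,\dots,\rho_k$ of its hypotheses. Let $L_j$ be the list of the steps that follow its $j$-th $\otimes$ step. One can compute in polynomial time a set $J\subseteq\{1,\dots,k\}$ and a tight branch with the same axiom and conclusion, whose hypotheses are the conclusions of the proofs $\ext(\rho_j,L_j)$ for $j\in J$, pointed at $B_j$. Moreover,
\[
\prod_{j=1}^k\sem{\rho_j}=\prod_{j\in J}\sem{\ext(\rho_j,L_j)}.
\]
\end{lemma}

\begin{proof}
Read the steps in order. We maintain a tight branch, with proofs of its hypotheses, that has the same conclusion as the part read so far. Hypotheses and colors keep their original numbers.

Suppose that all the inputs of the next step have the same color $j$ in the current branch. Then apply the step to the proof of hypothesis $j$. These inputs were only context in the current branch, so they can be replaced by the outputs throughout, and the branch remains tight. Otherwise, append the step to the branch. If it is a $\otimes$ step, it brings a new hypothesis, whose number we put in $J$.

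The inputs of the next step belong to hypothesis $j$ exactly when they have color $j$. Hence the proof of this hypothesis ends up as $\ext(\rho_j,L_j)$. Each original $\rho_j$ is used exactly once, either to start a hypothesis or as a $\otimes$ premise inside one. This gives the identity.
\end{proof}

\begin{lemma}[unique decomposition]\label{lem:unique}
Let $(\Delta,B)$ be a pointed sequent. The slices of $\Delta$ are exactly the products
\[
x_\sigma\,\lambda_1\cdots\lambda_{r(\sigma)},
\]
where $\sigma$ is a spine of $(\Delta,B)$ and $\lambda_i$ is a slice of its $i$-th hypothesis. A slice determines $\sigma$ and the $\lambda_i$.
\end{lemma}

\begin{proof}
Filling the hypotheses of a spine with elementary proofs gives an elementary proof, so each such product is a slice. Conversely, take an elementary proof of $\Delta$ and its branch from the axiom that contains a leaf leftmost in $B$. Tightening and sorting this branch gives a decomposition.

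For uniqueness, fix a slice. A decomposition partitions the vertices of its graph into \emph{sides}, which are the graphs of the $\lambda_i$, and the remaining \emph{spinal} vertices. A side contains all the vertices of the graph above any of its own. Call $B_i$ the \emph{door} of side $i$.

\emph{A side is determined by its door.} An edge that leaves side $i$ joins a member of $\Delta_i$ to its parent. If this member is not $B_i$, it is an input of color $i$. By tightness, the parent is a $\parr$ whose other child is outside side $i$. So there is a switching in which the only edge leaving side $i$ joins $B_i$ to its parent.

A side with door $B_i$ in any other decomposition is connected under this switching, and does not contain the parent of $B_i$. It is therefore included in side $i$. By symmetry, the two sides are equal. (This is the usual argument identifying the empire of $B_i$.)

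\emph{Two decompositions coincide.} Let their spines be $\sigma$ and $\sigma'$. They have the same axiom, since only one linked leaf is leftmost in $B$. We show by induction along $\sigma$ that each vertex it introduces is spinal for $\sigma'$, and that each of its sides is a side of $\sigma'$. Consider a step introducing $C$.

Suppose that one of its inputs has no color. By induction this child of $C$ is spinal for $\sigma'$. Then $C$ is spinal too, since a side containing $C$ would contain the child. If $C$ is a tensor, its other child must be a door in both decompositions, and the two corresponding sides are equal.

Otherwise, tightness forces $C$ to be a $\parr$ with children of two different colors. By induction they lie in two different sides of $\sigma'$. No side of $\sigma'$ can then contain $C$.

Both decompositions partition the same graph, so they have the same spinal vertices and the same sides. These determine the steps and the $\lambda_i$, and sorting determines the order of the steps.
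\end{proof}

\section{Canonical proofnets}\label{sec:nets}

\subsection{Decomposing all slices at once}

Fix a proof $\pi$ of $\Gamma$ with $N$ nodes, and write $\pi_u$ for its subproof at a node $u$.

A path from a node towards the root gives a list of steps. A $\with$ rule gives the one-sided rule for the premise on the path. A $\otimes$ rule has its other premise as hypothesis, with the corresponding subproof of $\pi$ attached. The $\parr$ and $\oplus$ rules give themselves. A sum rule gives no step.

\begin{definition}[anchor]
An \emph{anchor} is the root of $\pi$ or a premise of one of its $\otimes$ rules.

For an anchor $u$ other than the root, let $B_u$ be its active formula. Let $L_u$ be the list of steps from $u$ to the root, without the initial $\otimes$ step. For the root, let $B_u$ be the first formula of $\Gamma$ and let $L_u$ be empty.

We put $\hat\pi_u=\ext(\pi_u,L_u)$, and write $p_u$ for its conclusion pointed at $B_u$.
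\end{definition}

Applying Lemma~\ref{lem:tight} recursively could in principle create new proofs at each level, and exponentially many overall. The next proposition shows that the proofs $\hat\pi_u$, of which there are at most $N$, are the only ones that occur.

\begin{proposition}[closure]\label{prop:system}
For each anchor $u$, one can compute in polynomial time an identity
\begin{equation}\label{eq:system}
\sem{\hat\pi_u}=\sum_t c_t\,x_{\sigma_t}\prod_{i=1}^{r(\sigma_t)}\sem{\hat\pi_{v(t,i)}}
\end{equation}
with at most $N$ terms. Here $c_t\in\Q$, each $\sigma_t$ is a spine of $p_u$, and $v(t,i)$ is an anchor such that $p_{v(t,i)}$ is the $i$-th hypothesis of $\sigma_t$.
\end{proposition}

\begin{proof}
We start with an expansion that holds for any proof $\rho$ and any formula $B$ of its conclusion:
\begin{equation}\label{eq:expand}
\sem\rho=\sum_t c_t\,x_t\prod_{\rho'}\sem{\rho'}.
\end{equation}
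Here $t$ ranges over the axiom nodes of $\rho$ that have a leaf leftmost in $B$, and $x_t$ is the variable of that axiom. The scalar $c_t$ is the product of the coefficients met on the path from $t$ to the root of $\rho$. The $\rho'$ are the proofs of the hypotheses along this path.

The expansion is proved by induction on $\rho$, the case of an axiom being immediate. If the last rule introduces $B$, we pass to its left child when it is multiplicative, and to the child present in each premise when it is additive. The sum and $\with$ rules combine the expansions of their premises linearly. For a $\otimes$ rule, only the premise that contains $B$ or its left child has qualifying axioms, and the other premise is a common factor.

Apply~\eqref{eq:expand} to $\pi_u$ and $B_u$. Prolong the branch of each $t$ by the steps of $L_u$ that are applied in forming $\hat\pi_u$. This gives an expansion of $\sem{\hat\pi_u}$ in which every factor is $\sem{\pi_v}$ for some anchor $v$. Now tighten and sort each branch. By Lemma~\ref{lem:tight} we obtain~\eqref{eq:system}, except that each factor has the form $\sem{\ext(\pi_v,L'_v)}$ for a sublist $L'_v$ of $L_v$.

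A step of $L_v$ can be missing from $L'_v$ for two reasons only. Either it is the $\otimes$ step just below $u$, or it is a step of $L_u$ that is skipped in forming $\hat\pi_u$. We show that these steps are also skipped in forming $\hat\pi_v$. It follows that $\ext(\pi_v,L'_v)=\hat\pi_v$, as required. If $u$ is the root, nothing is missing, so assume that it is not.

Walk down the path from $t$ to the root of $\pi$, building the extensions of $\pi_v$ and $\pi_u$ along the way. Call a formula \emph{present} if it belongs to the sequent of $\pi$ at the current node. We use the following invariant:
\begin{quote}
$(*)$\quad Every present formula in the conclusion of the current extension of $\pi_v$ is also in the conclusion of the current extension of $\pi_u$.
\end{quote}

Suppose first that $v$ lies in $\pi_u$. Then $(*)$ holds on reaching $u$, since the conclusion of $\pi_u$ consists of all the present formulas. Consider the leaf of $t$ that is leftmost in $B_u$. The present formula below this leaf never belongs to the extension of $\pi_v$. Indeed it does not initially, and every step that has it as an input is therefore skipped. At $u$ this formula is $B_u$. So the $\otimes$ step below $u$ is skipped for $v$, and $(*)$ still holds after it.

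If $v$ does not lie in $\pi_u$, then it is the hypothesis of a step applied in forming $\hat\pi_u$. In this case $(*)$ holds just after that step, since the present formulas of the conclusion of $\pi_v$ are among its outputs.

Now consider any later step. If it is applied for $v$, then by $(*)$ it is also applied for $u$, and its outputs are added to both conclusions. If it is skipped for $v$, then the extension of $\pi_v$ gains nothing, and that of $\pi_u$ loses only formulas that cease to be present. So $(*)$ is preserved, and every step skipped for $u$ is skipped for $v$.

The computation consists of a polynomial number of walks along paths of $\pi$. Each $c_t$ is a product of at most $N$ coefficients of $\pi$, so it has polynomial length.
\end{proof}

\subsection{Structures and correctness}

We now store systems such as~\eqref{eq:system} in a form suited to reduction.

A \emph{cell} is either a pointed sequent $p$, or a pair $(\sigma,j)$ with $\sigma$ a spine and $0\le j\le r(\sigma)$. The \emph{root cell} $o$ is $\Gamma$ pointed at its first formula. Each cell $c$ has \emph{children} and an ordered set of monomials $M_c$.
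\begin{itemize}
\item The cell $(\sigma,0)$ has no child, and its only monomial is $x_\sigma$.
\item For $j\ge1$, the children of $(\sigma,j)$ are $(\sigma,j-1)$ and the $j$-th hypothesis of $\sigma$. Its monomials are the products of one monomial of each child, in lexicographic order.
\item The children of $p$ are the cells $(\sigma,r(\sigma))$ for the spines $\sigma$ of $p$, ordered by a fixed encoding of spines as words. The list $M_p$ is the concatenation of their lists.
\end{itemize}
This recursion is well founded, since there are fewer vertices above a hypothesis of a spine than above its conclusion. By Lemma~\ref{lem:unique}, no list $M_c$ has a repetition, and $M_{(\Delta,B)}$ enumerates the slices of $\Delta$. Our algorithms never write these lists down.

\begin{definition}[structure]
A \emph{structure} consists of a scalar $a$ and a set of cells, each with a rational matrix $A_c$ having $d_c\ge1$ rows. For the other cells we put $d_c=0$. We require $d_o\le1$.

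Each cell computes a list $f_c=A_c\,g_c$ of $d_c$ polynomials, where $A_c$ has one column for each member of the following list $g_c$:
\begin{itemize}
\item for $c=(\sigma,0)$, the single monomial $x_\sigma$;
\item for $c=(\sigma,j)$ with $j\ge1$, the products of one polynomial computed by each child, in lexicographic order;
\item for a pointed sequent, the concatenation of the lists computed by its children.
\end{itemize}
The \emph{value} of the structure is $a f_o$, or $0$ if $d_o=0$.
\end{definition}

Let $c$ be a child of $e$. Each row of $A_e$ yields vectors of length $d_c$, as follows. If $e$ is a pointed sequent, we take the block of the row that belongs to $c$. Otherwise the row is indexed by pairs, and we take one vector for each fixed value of the index of the other child. The vectors obtained in this way, over all parents and all rows, are the \emph{fibers} of $c$.

Call a matrix \emph{reduced} if it is in reduced row echelon form and has no zero row.

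\begin{definition}[proofnet]
A structure is a \emph{proofnet} if:
\begin{enumerate}
\item[(C1)] every matrix $A_c$ is reduced;
\item[(C2)] the fibers of every cell $c\ne o$ span $\Q^{d_c}$;
\item[(C3)] $a=0$ if and only if $d_o=0$.
\end{enumerate}
\end{definition}

These conditions involve only a cell and its neighbors. They can be checked in polynomial time, as can the fact that the listed cells are well formed. Structures are written with their cells in a fixed order and their rationals in lowest terms, so that equality of structures is equality of words.

\begin{example}
Let $\Gamma$ consist of a left-nested tensor of $m$ copies of $\alpha^\star$, followed by $m$ copies of $\alpha\with\alpha$. Consider the proof that tensors $m$ proofs of $\alpha^\star,\alpha\with\alpha$. It has $2^m$ slices.

In its proofnet, the root cell has two spines, one for each side of the first $\with$. They have the same $m-1$ hypotheses $\alpha^\star,\alpha\with\alpha$, and each of these has two spines without hypotheses. There are $5m-2$ cells, and every matrix is $(1)$ or $(1\ \ 1)$. The exponentially larger proof that has all its $\with$ rules at the bottom has the same polynomial, and will receive the same net.
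\end{example}

We need two facts of linear algebra. Call a list of polynomials over $M_c$ \emph{reduced} if its matrix of coefficients is reduced, with columns in the order of $M_c$. Every subspace has exactly one reduced basis.

If $c$ is a child of $e$, a polynomial over $M_e$ has \emph{components} at $c$. When $e$ is a pointed sequent, its only component is its part supported on $M_c$. Otherwise, we write it as $\sum_\mu \mu\,h_\mu$, with $\mu$ ranging over the monomials of the other child, and its components are the $h_\mu$.

\begin{lemma}[local conditions]\label{lem:local}
Suppose that the children of a cell $e$ compute reduced lists.
\begin{enumerate}
\item The list $g_e$ is reduced, and the entries of $A_e$ are the coefficients of $f_e$ at the pivots of $g_e$. The list $f_e$ is reduced if and only if $A_e$ is.
\item For a child $c$, the components at $c$ of the members of $f_e$ span the same space as the polynomials $w f_c$, where $w$ ranges over the fibers of $c$ that come from $A_e$.
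\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient matrix $G$ of $g_e$ is $(1)$, a Kronecker product of reduced matrices, or a block diagonal matrix with reduced blocks. For the chosen orders, each of these is reduced. The columns of $A_eG$ at the pivots of $G$ form $A_e$. Moreover, the first nonzero entry of a row of $A_eG$ is at the pivot of the first row of $G$ that it uses. This proves the first claim.

The second claim is immediate when $e$ is a pointed sequent. Otherwise, a member of $f_e$ has the form $\sum_k (w_kf_c)\,h_k$, where the $w_k$ are the fibers from its row and the $h_k$ are computed by the other child. Each component is a linear combination of the $w_kf_c$. Conversely, the component at the pivot of $h_k$ is $w_kf_c$ itself.
\end{proof}

\begin{lemma}[canonicity]\label{lem:canon}
Two proofnets of $\Gamma$ with the same value are equal.
\end{lemma}

\begin{proof}
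In a proofnet, let $V_c$ be the span of $f_c$. By (C1) and Lemma~\ref{lem:local}, $f_c$ is the reduced basis of $V_c$. By (C3), $V_o$ is spanned by the value. By (C2) and Lemma~\ref{lem:local}, every other $V_c$ is spanned by the components at $c$ of the elements of the spaces of its parents.

Going from parents to children, the value therefore determines all the $V_c$, and hence all the lists $f_c$ and $g_c$. Since $g_c$ is linearly independent, $A_c$ is determined. So is $a$.
\end{proof}

\subsection{Translation and sequentialization}

\begin{lemma}[reduction]\label{lem:reduce}
Any structure can be transformed in polynomial time into a proofnet with the same value.
\end{lemma}

\begin{proof}
We make two passes, discarding any cell whose matrix loses all its rows.

The first pass treats children before parents. At a cell $c$, factor $A_c=TR$, where $R$ is the reduced matrix with the same row space. Replace $A_c$ by $R$. The old list $f_c$ is $T$ times the new one. We substitute this expression in the matrices of the parents, or in $a$ if $c=o$, so that the value is unchanged. After this pass (C1) holds. If now $a=0$ or $d_o=0$, we return the empty structure with $a=0$.

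The second pass treats parents before children. At a cell $c\ne o$, let $W$ be the reduced matrix whose rows span the fibers of $c$. Replace $A_c$ by $WA_c$, so that $c$ computes the reduced list $Wf_c$. In the matrices of the parents, replace each fiber by its coordinates with respect to the rows of $W$.

The lists computed by all other cells are unchanged. By the first part of Lemma~\ref{lem:local}, (C1) still holds. Condition (C2) now holds at $c$. It persists at the cells treated earlier, because by the second part of that lemma it depends only on their lists and on those of their parents. The result is therefore a proofnet.

Gaussian elimination over $\Q$ takes polynomial time~\cite{Edmonds}, and no dimension ever increases. It remains to check that the lengths of the numbers do not grow from cell to cell.

Let $s$ be the size of the original structure and $D$ the product of its denominators. Expanding a polynomial that it computes gives at most $s^{2n}$ products, each of at most $2n$ matrix entries, because a slice with $\ell$ links involves fewer than $3\ell$ cells. After multiplication by $D^{2n+1}$, all the original polynomials and the value thus have integer coefficients of polynomial length.

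At any time, the list of a cell is its original list, the reduced basis of the span of that list, or the reduced basis of the final space $V_c$. The space $V_c$ is spanned by iterated components of the value, whose coefficients are coefficients of the value. Both spaces have dimension at most $s$. By Cramer's rule, the coefficients of their reduced bases have polynomial length.

Once a cell has been treated in the first pass, the entries of its matrix are coefficients of its list, by Lemma~\ref{lem:local}. The entries of $T$ and $W$ are likewise coefficients of one of the three lists above. Before a cell is treated, its matrix is the original one multiplied by a Kronecker product or a direct sum of matrices $T$ and identity matrices. All numbers therefore have polynomial length.
\end{proof}

\begin{lemma}[translation]\label{lem:translate}
From a proof $\pi$ one can compute in polynomial time a structure with value $\sem\pi$.
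\end{lemma}

\begin{proof}
Compute the identities~\eqref{eq:system}, which have at most $N^2$ terms in total. Give each pointed sequent $p$ one row for every anchor $u$ with $p_u=p$. This row is to compute $\sem{\hat\pi_u}$. Give each cell $(\sigma,j)$ one row for every term $t$ with $\sigma_t=\sigma$. This row is to compute
\[
x_\sigma\prod_{i\le j}\sem{\hat\pi_{v(t,i)}}.
\]
Rows of the second kind have a single entry $1$, and rows of the first kind hold the coefficients $c_t$. By induction on cells, they compute the intended polynomials.

The root of $\pi$ is the only anchor with $p_u=o$, since for the others $B_u$ has a parent in $\Gamma$. So $d_o=1$, and we take $a=1$.
\end{proof}

\begin{lemma}[sequentialization]\label{lem:seq}
From a structure one can compute in polynomial time a shared proof of $\Gamma$ whose polynomial is the value of the structure.
\end{lemma}

\begin{proof}
We build one shared proof for each member of each list $f_c$, treating children first. For $c=(\sigma,j)$, its conclusion is the sequent of $\sigma$ just after the $j$-th $\otimes$ step, or the axiom of $\sigma$ if $j=0$. For $c=(\Delta,B)$, its conclusion is $\Delta$.

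We first obtain proofs for the members of $g_c$. For $(\sigma,0)$ we take the axiom. For $(\sigma,j)$ with $j\ge1$, we take a proof for each child and follow $\sigma$ up to and including its $j$-th $\otimes$ step. For a pointed sequent, we apply to the proofs for each child $(\sigma,r(\sigma))$ the remaining steps of $\sigma$.

Each row of $A_c$ then becomes one sum rule. A final sum rule multiplies by $a$; if $d_o=0$ we return the proof $0$. The construction uses at most $n$ rules for each column and one rule for each row.
\end{proof}

Let $\net(\pi)$ be the proofnet obtained from $\pi$ by Lemma~\ref{lem:translate} followed by Lemma~\ref{lem:reduce}. We have built a chain of polynomial-time maps, all of which preserve the polynomial:
\[
\text{proof}\ \longrightarrow\ \text{structure}\ \longrightarrow\ \text{proofnet}\ \longrightarrow\ \text{shared proof}.
\]

\begin{theorem}[canonical proofnets]\label{thm:main}
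For every sequent $\Gamma$, the map $\net$ induces a bijection between the equivalence classes of \smalll proofs of $\Gamma$ and the proofnets of $\Gamma$. The following tasks take deterministic polynomial time:
\begin{enumerate}
\item computing $\net(\pi)$ from $\pi$;
\item deciding whether a structure is of the form $\net(\pi)$;
\item computing, from a proofnet, a shared proof whose unfolding translates to it.
\end{enumerate}
In particular, equivalence of \smalll proofs is decidable in deterministic polynomial time.
\end{theorem}

\begin{proof}
The value of $\net(\pi)$ is $\sem\pi$. By Lemmas~\ref{lem:sem} and~\ref{lem:canon}, we have $\pi\sim\nu$ if and only if $\net(\pi)=\net(\nu)$.

Given a proofnet, let $\pi$ be the unfolding of the shared proof of Lemma~\ref{lem:seq}. Then $\net(\pi)$ has the same value as the given net, and is equal to it by Lemma~\ref{lem:canon}. So the image of $\net$ consists exactly of the structures that satisfy (C1)--(C3). The time bounds were established above.
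\end{proof}

\begin{remark}
The rationals matter only for the cost of arithmetic. The same construction proves the theorem over any finite field.
\end{remark}

\section{Two limits of the construction}\label{sec:limits}

\subsection{The mix rule}

The mix rule infers $\Delta,\Delta'$ from $\Delta$ and $\Delta'$. We take it to be bilinear, with the permutations of~\cite{vGH}, and we interpret it as a product of polynomials. Lemma~\ref{lem:sem} then holds with the same proof. Slices are no longer connected, however, so the proof of Lemma~\ref{lem:unique} fails.

An arithmetic formula is \emph{syntactically multilinear} if the two arguments of each product contain disjoint sets of variables. No deterministic polynomial-time algorithm is known for testing whether such a formula computes zero. Extending Theorem~\ref{thm:main} to mix would provide one.

\begin{proposition}[mix]
Proof equivalence in \smalll with mix and identity testing for syntactically multilinear formulas over $\Q$ reduce to each other in polynomial time.
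\end{proposition}

\begin{proof}
The definition of $\sem\pi-\sem\nu$ is itself a syntactically multilinear formula, since the premises of a $\otimes$ or mix rule use disjoint sets of leaves.

Conversely, take a formula in variables $x_i$. Let $Y_i=(\alpha\parr\alpha^\star)\oplus(\alpha\parr\alpha^\star)$. This formula has two slices, each a single link, whose variables we call $y_i$ and $z_i$. Subformulas without variables are first evaluated to scalars. For any other subformula, computing $g$ and containing the variables with indices in $I$, we build a proof of $(Y_i)_{i\in I}$ with polynomial
\[
g\big((y_i/z_i)_{i\in I}\big)\prod_{i\in I}z_i .
\]
A variable $x_i$ gives the proof of $y_i$. A product gives a mix rule, or a multiplication by a scalar. For a sum, we use mix to multiply each summand by the $z_i$ for the indices that it lacks, and then apply the sum rule.

The resulting proof has polynomial size. It is equivalent to $0$ exactly when the formula computes zero.
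\end{proof}

\subsection{Proofs without sums}

A set of correct slices need not come from a \mall proof. The standard obstruction is Berry's Gustave function, whose arguments cannot be examined in any sequential order; see~\cite{HvG}. We use a version of it with one argument for each clause of a formula.

\begin{proposition}[recognizing \mall proofs]
It is \textsf{coNP}-hard to decide whether a proofnet is the translation of a proof without sums.
\end{proposition}

\begin{proof}
Let $C_1,\dots,C_m$ be clauses over $k$ variables, with $m\ge3$ and indices taken modulo $m$. Consider the sequent
\[
T,\ X_1,\dots,X_k,\ Y_1,\dots,Y_m,
\qquad X_i=\alpha\with\alpha,\qquad Y_j=(\alpha\with\alpha)\oplus\alpha,
\]
where $T$ is a tensor of $k+m$ copies of $\alpha^\star$. Name the leaves of $X_i$ by $0,1$ and those of $Y_j$ by $0,1,*$. A pair $(a,b)\in\{0,1\}^k\times\{0,1,*\}^m$ denotes the slice that links the named leaves, in order, to the leaves of $T$.

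For $y\in\{0,1\}^m$, say that position $j$ \emph{fires} at $(a,y)$ if $a$ satisfies $C_j$, $y_{j-1}=1$, and $y_i=0$ for all $i\notin\{j-1,j\}$. This does not depend on $y_j$. Since $m\ge3$, at most one position fires. Let $S$ be the set of slices obtained from all pairs $(a,y)$ by writing $*$ at the firing position, if there is one. Let $P$ be the sum of the slices in $S$.

To obtain $P$, start from the sum of all the slices without a star. For each $j$, subtract those at which $j$ fires and add their starred versions, each once. The assignments satisfying a clause form the difference of two product sets. Hence $P$ is a signed sum of $O(m)$ sums over product sets. Each of these has a small proof, which takes a sum for each $X_i$ and $Y_j$ and tensors the results. By Theorem~\ref{thm:main}, the proofnet with value $P$ can be computed in polynomial time.

We claim that it comes from a \mall proof if and only if the clauses are unsatisfiable.

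Suppose that they are unsatisfiable. We build a proof from the root upwards. Apply the $\with$ rule to all the $X_i$, and in the branch for $a$ choose a false clause $C_j$. To \emph{read} $Y_i$ means to apply the left $\oplus$ rule and then the $\with$ rule, which fixes $y_i$ in each branch.

Read $Y_j,Y_{j+1},\dots$ until a value $1$ appears or all have been read. Each of these positions is known not to fire when it is read. If a $1$ appears at position $i$, then only $i+1$ can fire, and we read all the remaining formulas other than $Y_{i+1}$. If $Y_{i+1}$ is still unread, we now know whether it fires. We apply the right $\oplus$ rule if it does, and read it otherwise. Each branch ends with $\otimes$ rules and axioms. The slices of this proof are exactly those of $S$.

Suppose now that $a$ satisfies all the clauses and that a \mall proof has polynomial $P$. For $y\in\{0,1\}^m$, let $R_y$ be the part of this proof obtained by keeping, at each $\with$ rule, the premise selected by $a$ or $y$. Its axioms form a slice $(a,b)\in S$ with $b_i\in\{y_i,*\}$ for all $i$.

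In $R_{0\cdots0}$, choose a $\oplus$ rule with no $\oplus$ rule below it, and say that it introduces $Y_j$. The only $\with$ rules below it act on the $X_i$, so it belongs to every $R_y$. A slice in $S$ with a star at position $i$ has $b_{i-1}=1$. So the slice of $R_{0\cdots0}$ has no star, and the chosen rule is a left $\oplus$ rule.

Now let $y$ have its only $1$ at position $j-1$. The slice of $R_y$ can have a star only at $j$, and the chosen rule excludes this. That slice is therefore $(a,y)$. But $j$ fires at $(a,y)$, so $(a,y)\notin S$, a contradiction.
\end{proof}

\section{Conclusion}

For cut-free multiplicative-additive proofs with sums, full canonicity is compatible with polynomial-time translation, correctness and sequentialization into shared proofs. Neither the $\otimes/\with$ permutation nor the distributivity of rules over sums forces an exponential normal form.

The construction also shows where the remaining difficulty of \mall lies. A small canonical object can certify that each of exponentially many slices is correct. What is hard to recognize, on these nets, is whether the slices can be assembled without sums.

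We have not treated cut elimination. It cannot be expected to take polynomial time on these nets, since deciding whether two \mall proofs with cuts have the same normal form is already \textsf{coNP}-complete~\cite{MT}. It would be interesting to find the classes of cuts for which it does. Another question is whether the translation extends to mix, which would settle identity testing for multilinear formulas.

\end{document}
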